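# Saturated powers by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky, Herzog and Srinivasan proved that $\lambda(\widetilde{I^n}/I^n)/n^d$ converges when $I$ defines an isolated singularity in a $d$-dimensional regular local ring essentially of finite type over a field of characteristic zero. We give a one-page proof, valid for every ideal of every regular local ring. It uses the Artin–Rees lemma and division of exponent vectors with remainder. It needs no resolution of singularities, Fujita approximation or convex geometry. We also give a short direct proof of the same authors' criterion for finite generation of generalized symbolic Rees algebras.

## 1. Introduction

All rings are commutative and Noetherian, and $\lambda$ denotes length. For an ideal $\mathfrak a$ of a local ring $(R,\mathfrak m)$, write $\widetilde{\mathfrak a}=\mathfrak a:\mathfrak m^\infty$.

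The paper [CHS] has two principal results on saturated powers: a limit theorem and a criterion for finite generation. The limit theorem is the deeper one and is our main subject.

**Theorem A.** *Let $(R,\mathfrak m)$ be a regular local ring of dimension $d$, and let $I\subseteq R$ be an ideal. Then*
$$\lim_{n\to\infty}\frac{\lambda(\widetilde{I^n}/I^n)}{n^d}$$
*exists and is finite.*

This contains [CHS, Theorem 1.7], which also assumes that $R$ is essentially of finite type over a field of characteristic zero and that $\operatorname{Spec}(R/I)$ has singular locus $\{\mathfrak m\}$. It contains the power series version [CHS, Corollary 1.8] as well. Up to the factor $d!$, the limit is now called the epsilon multiplicity of $I$.

### Previous results and proofs

Cutkosky, Hà, Srinivasan and Theodorescu [CHST] treated graded ideals of polynomial rings in characteristic zero and showed that the limit can be irrational. The proof in [CHS] uses resolution of singularities, a projective compactification, estimates for sheaf cohomology and Fujita approximation. Cutkosky extended that approach in [C1].

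Theorem A as stated is due to Cutkosky [C2], whose proof is the simplest earlier one I know. It has two substantial inputs:

1. Swanson's theorem on linear growth of primary decompositions [Sw].
2. The theorem that the growth of a graded semigroup is given by the volume of its Okounkov body [LM, Proposition 2.1]. This rests on Khovanskii's theorem on semigroups of lattice points.

The limit is now known to exist in all analytically unramified local rings [C3] and, since 2026, in all Noetherian local rings [C5]. Both proofs depend on Okounkov bodies, the second through [CL]. The analytic approach of Das and Meng [DM] to graded families uses the Kaveh–Khovanskii approximation theorem for semigroups. The paper [C4] largely avoids Okounkov bodies, but it concerns multiplicities of $\mathfrak m$-primary families rather than the lengths considered here.

### What is new

The contribution is the proof. We replace input 2 by the inequality
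$$\lambda\bigl(R/(\mathfrak a^q+\mathfrak m^{qN})\bigr)\le q^d\,\lambda\bigl(R/(\mathfrak a+\mathfrak m^{N})\bigr),$$
which holds for every ideal $\mathfrak a$ and comes from an injection between two finite sets. We also prove the needed case of input 1 in a few lines. The only results of commutative algebra used are the Artin–Rees lemma, Krull's intersection theorem, and the fact that $\operatorname{gr}_{\mathfrak m}R$ is a polynomial ring. The argument expresses the limit as a difference of two infima. It uses regularity, so it does not recover the results of [C3, C5] for singular rings.

Section 2 contains the whole proof of Theorem A. Section 3 is independent of it and proves the finite generation criterion [CHS, Theorem 1.5]. No result of [CHS] is used.

## 2. Proof of Theorem A

**Lemma 1.** *There is an integer $c\ge1$ such that $\mathfrak m^{cn}\cap\widetilde{I^n}\subseteq I^n$ for all $n\ge 0$.*

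*Proof.* Let $B=R[u,Iu^{-1}]\subseteq R[u,u^{-1}]$, where $u$ is an indeterminate. Then $B$ is Noetherian, $u$ is a nonzerodivisor, and $u^nB\cap R=I^n$. Put $H_n=u^nB:_B(\mathfrak mB)^\infty$.

Choose $a\ge1$ with $\mathfrak m^aH_1\subseteq uB$. By the Artin–Rees lemma there is $b\ge0$ with $\mathfrak m^{j+b}B\cap H_1\subseteq\mathfrak m^jH_1$ for all $j\ge0$. With $c=a+b$ we obtain
$$\mathfrak m^{j+c}B\cap H_1\subseteq \mathfrak m^{j+a}H_1\subseteq u\,\mathfrak m^jB\qquad(j\ge0).\tag{1}$$

We show by induction on $n$ that $\mathfrak m^{cn}B\cap H_n\subseteq u^nB$. The case $n=0$ is trivial. Let $n\ge1$ and $f\in\mathfrak m^{cn}B\cap H_n$. Since $H_n\subseteq H_1$, (1) gives $f=ug$ with $g\in\mathfrak m^{c(n-1)}B$. Since $u$ is a nonzerodivisor, $g\in H_{n-1}$. By induction $g\in u^{n-1}B$, so $f\in u^nB$.

As $\widetilde{I^n}\subseteq H_n$, intersecting with $R$ proves the lemma. ∎

**Lemma 2.** *For every ideal $\mathfrak a\subseteq R$ and all integers $q,N\ge1$,*
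$$\lambda\bigl(R/(\mathfrak a^q+\mathfrak m^{qN})\bigr)\le q^d\,\lambda\bigl(R/(\mathfrak a+\mathfrak m^{N})\bigr).$$

*Proof.* Let $x_1,\dots,x_d$ generate $\mathfrak m$, so that $\operatorname{gr}_{\mathfrak m}R=(R/\mathfrak m)[X_1,\dots,X_d]$. For $0\ne f\in R$, let $v(f)\in\mathbb N^d$ be the exponent of the lexicographically largest monomial in the initial form of $f$. Then $v(fg)=v(f)+v(g)$ and $v(x^\gamma)=\gamma$. Write $|\alpha|=\alpha_1+\dots+\alpha_d$ and put
$$D(\mathfrak a,N)=\{\alpha\in\mathbb N^d:\ |\alpha|<N,\ \ \alpha\ne v(f)\text{ for all }0\neq f\in\mathfrak a\}.$$

The vector space $(\mathfrak a+\mathfrak m^j)/(\mathfrak a+\mathfrak m^{j+1})$ is the space of forms of degree $j$, modulo the initial forms of degree $j$ of elements of $\mathfrak a$. For $j<N$, Gaussian elimination shows that the monomials $X^\alpha$ with $\alpha\in D(\mathfrak a,N)$ and $|\alpha|=j$ form a basis of it. Summing over $j<N$ gives
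$$\lambda\bigl(R/(\mathfrak a+\mathfrak m^N)\bigr)=\#D(\mathfrak a,N).\tag{2}$$

Let $\alpha\in D(\mathfrak a^q,qN)$, and divide by $q$ with remainder:
$$\alpha=q\beta+\gamma,\qquad \beta\in\mathbb N^d,\quad\gamma\in\{0,\dots,q-1\}^d.$$
Then $|\beta|<N$. If $\beta=v(f)$ for some $0\ne f\in\mathfrak a$, then $\alpha=v(x^\gamma f^q)$ with $x^\gamma f^q\in\mathfrak a^q$, a contradiction. So $\alpha\mapsto(\beta,\gamma)$ is an injection
$$D(\mathfrak a^q,qN)\hookrightarrow D(\mathfrak a,N)\times\{0,\dots,q-1\}^d.$$
Now apply (2) to both sides. ∎

*Proof of Theorem A.* Take $c$ from Lemma 1 and put
$$F(n)=\lambda\bigl(R/(I^n+\mathfrak m^{cn})\bigr),\qquad \widetilde F(n)=\lambda\bigl(R/(\widetilde{I^n}+\mathfrak m^{cn})\bigr).$$
Lemma 1 gives $\widetilde{I^n}\cap(I^n+\mathfrak m^{cn})=I^n+(\widetilde{I^n}\cap\mathfrak m^{cn})=I^n$. So the sequence
$$0\to\widetilde{I^n}/I^n\to R/(I^n+\mathfrak m^{cn})\to R/(\widetilde{I^n}+\mathfrak m^{cn})\to0$$
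is exact, and $\lambda(\widetilde{I^n}/I^n)=F(n)-\widetilde F(n)$.

Each of the families $\mathfrak a_n=I^n$ and $\mathfrak a_n=\widetilde{I^n}$ is decreasing and satisfies $\mathfrak a_p^{\,q}\subseteq\mathfrak a_{pq}$. For the second family this holds because $\mathfrak m^s\mathfrak a_p\subseteq I^p$ implies $\mathfrak m^{sq}\mathfrak a_p^{\,q}\subseteq I^{pq}$.

Let $h$ be $F$ or $\widetilde F$. Then $h$ is nondecreasing, and Lemma 2 with $\mathfrak a=\mathfrak a_p$ and $N=cp$ gives $h(pq)\le q^dh(p)$. Hence, for all $n,p\ge1$,
$$h(n)\le h\bigl(p\lceil n/p\rceil\bigr)\le\lceil n/p\rceil^d\,h(p).$$
Divide by $n^d$, let $n\to\infty$, and then take the infimum over $p$:
$$\limsup_{n\to\infty}\frac{h(n)}{n^d}\le\inf_{p\ge1}\frac{h(p)}{p^d}\le\liminf_{n\to\infty}\frac{h(n)}{n^d}.$$
Thus $h(n)/n^d$ converges to its infimum, which lies in $[0,h(1)]$. Therefore
$$\lim_{n\to\infty}\frac{\lambda(\widetilde{I^n}/I^n)}{n^d}=\inf_{p\ge1}\frac{F(p)}{p^d}-\inf_{p\ge1}\frac{\widetilde F(p)}{p^d}.\qquad∎$$

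**Sources of the ideas.** Lemma 1 is a consequence of Swanson's theorem [Sw], which was reproved by Sharp [Sh] and Yao [Y]. The proof above adapts Yao's idea of using Artin–Rees numbers. Truncating at a linear bound and counting exponents are both in [C2]. The last step imitates Fekete's lemma on subadditive sequences.

Lemma 2 is a characteristic-free analogue of Kunz's equality $\lambda(R/\mathfrak a^{[q]})=q^d\lambda(R/\mathfrak a)$ for Frobenius powers of $\mathfrak m$-primary ideals. For $\mathfrak m$-primary $\mathfrak a$ and large $N$, letting $q\to\infty$ in Lemma 2 gives Lech's inequality $e(\mathfrak a)\le d!\,\lambda(R/\mathfrak a)$ [L]. The truncated form of the lemma is needed because the ideals $I^n+\mathfrak m^{cn}$ need not form a graded family. For example, if $I=(x)\subset k[[x,y]]$ and $c\ge2$, then $xy^c$ lies in $(I+\mathfrak m^c)^2$ but not in $I^2+\mathfrak m^{2c}$.

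## 3. The criterion for finite generation

For an ideal $L$ of a ring $R$ and a prime $P$ with residue field $k(P)$, the analytic spread is $\ell(L_P)=\dim\bigl(R[Lt]\otimes_Rk(P)\bigr)$.

**Theorem B.** *Let $R$ be an excellent domain and let $I,J$ be ideals, with $\operatorname{ht}P\ge2$ for all primes $P\supseteq J$. Put $S_n=I^n:J^\infty$ and $S=\bigoplus_{n\ge0}S_nt^n\subseteq R[t]$. The following are equivalent.*

*(a) $S$ is a finitely generated $R$-algebra.*

*(b) For some $r\ge1$, we have $\ell((S_r)_P)<\operatorname{ht}P$ for all primes $P\supseteq J$.*

This contains [CHS, Theorem 1.5], which makes the stronger assumption $\operatorname{depth}R_P\ge2$. Precursors are due to McAdam, Katz, Ratliff and Schenzel (see [CHS]) and to Ooishi [O]. Das and Roy [DR] gave multigraded versions and showed that the depth assumption is not needed to obtain finite generation.

The idea of trapping $S$ inside a normalized Rees algebra is classical, and we keep it. The proof in [CHS] first treats $r=1$, using local cohomology and Serre's condition $(S_2)$. It then reaches general $r$ through Veronese subalgebras and an identity for iterated saturations. Working with the single ring $R[It,S_rt^r]$ removes those steps. For the converse we use the argument behind Burch's inequality.

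We use the following textbook facts.

1. A domain of finite type over an excellent ring has module-finite normalization [EGA, 7.8.3].
2. Let $R\subseteq B$ be domains, with $R$ excellent and $B$ of finite type over $R$. If $Q\in\operatorname{Spec}B$ lies over $P$, then $\operatorname{ht}Q+\operatorname{trdeg}_{k(P)}k(Q)=\operatorname{ht}P+\operatorname{trdeg}_RB$ [M, Theorem 15.6].
3. A normal Noetherian domain is the intersection of its localizations at primes of height one [M, Theorem 11.5].
4. If $S$ is finitely generated, there is $r\geq1$ with $S_{rn}=S_r^{\,n}$ for all $n$ [B, Ch. III, §1.3].
5. For a proper ideal $L$ of a local ring $R$, we have $\dim\operatorname{gr}_LR=\dim R$ [M, Theorem 15.7].

*Proof of (b) ⇒ (a).* If $I=0$ then $S=R$, so assume $I\ne0$. Put $L=S_r$ and $A=R[It,Lt^r]\subseteq S$, and let $B$ be the normalization of $A$. Since $I^r\subseteq L$, the ring $A$ is finite over $R[Lt^r]$. By fact 1, so is $B$. Also $\operatorname{trdeg}_RB=1$.

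Let $Q$ be a prime of $B$ of height one, and put $P=Q\cap R$. By fact 2,
$$\operatorname{ht}P=\operatorname{trdeg}_{k(P)}k(Q)\le\dim\bigl(B\otimes_Rk(P)\bigr)\le\dim\bigl(R[Lt^r]\otimes_Rk(P)\bigr)=\ell(L_P).$$
So (b) forces $J\not\subseteq P$. Hence $S_n\subseteq I^nR_P$ for all $n$, and $S\subseteq B_Q$. As $Q$ was arbitrary, fact 3 gives $A\subseteq S\subseteq B$. Thus $S$ is a finite $A$-module, and so a finitely generated $R$-algebra.

*Proof of (a) ⇒ (b).* Take $r$ from fact 4 and put $L=S_r$. Since $L^n=I^{rn}:J^\infty$, we have $L^n:J=L^n$ for all $n$.

Let $P\supseteq J$ be prime. If $L_P=R_P$, then $\ell(L_P)=1<\operatorname{ht}P$. Otherwise let $G=\operatorname{gr}_{L_P}R_P$. The equalities $L^n:J=L^n$ localize, and they show that $J$ annihilates no nonzero element of $G$. Every minimal prime of $G$ is the annihilator of a nonzero element, so no minimal prime contains $PG$. By fact 5,
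$$\ell(L_P)=\dim G/PG<\dim G=\operatorname{ht}P.\qquad∎$$

## References

[B] N. Bourbaki, *Commutative Algebra*, Chapters 1–7, Springer, 1989.

[C1] S. D. Cutkosky, *Asymptotic growth of saturated powers and epsilon multiplicity*, Math. Res. Lett. 18 (2011), 93–106.

[C2] S. D. Cutkosky, *Multiplicities associated to graded families of ideals*, Algebra Number Theory 7 (2013), 2059–2083.

[C3] S. D. Cutkosky, *Asymptotic multiplicities of graded families of ideals and linear series*, Adv. Math. 264 (2014), 55–113.

[C4] S. D. Cutkosky, *Multiplicities of graded families of ideals on Noetherian local rings*, arXiv:2603.06844.

[C5] S. D. Cutkosky, *Limits of Amao multiplicities and epsilon multiplicity*, arXiv:2608.12238.

[CHS] S. D. Cutkosky, J. Herzog and H. Srinivasan, *Finite generation of algebras associated to powers of ideals*, arXiv:0806.0566. Theorem numbers refer to this version.

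[CHST] S. D. Cutkosky, H. T. Hà, H. Srinivasan and E. Theodorescu, *Asymptotic behavior of the length of local cohomology*, Canad. J. Math. 57 (2005), 1178–1192.

[CL] S. D. Cutkosky and S. Landsittel, *Epsilon multiplicity is a limit of Amao multiplicities*, arXiv:2404.08769.

[DM] Sudipta Das and C. Meng, *Asymptotic colengths for families of ideals: an analytic approach*, arXiv:2410.11991.

[DR] Suprajo Das and S. Roy, *Finitely generated saturated multi-Rees algebras*, arXiv:2112.14587.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).

[L] C. Lech, *Note on multiplicities of ideals*, Ark. Mat. 4 (1960), 63–86.

[LM] R. Lazarsfeld and M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 783–835.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[O] A. Ooishi, *Noetherian property of symbolic Rees algebras*, Hiroshima Math. J. 15 (1985), 581–584.

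[Sh] R. Y. Sharp, *Injective modules and linear growth of primary decompositions*, Proc. Amer. Math. Soc. 128 (2000), 717–722.

[Sw] I. Swanson, *Powers of ideals: primary decompositions, Artin–Rees lemma and regularity*, Math. Ann. 307 (1997), 299–313.

[Y] Y. Yao, *Primary decomposition: compatibility, independence and linear growth*, Proc. Amer. Math. Soc. 130 (2002), 1629–1637.
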